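\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand\N{\mathbb{N}}
\newcommand\B{\mathcal{B}}
\newcommand\res{{\restriction}}
\newcommand\FS{F^{\mathrm{Sh}}}
\newcommand\I{\mathrm{I}}
\newcommand\II{\mathrm{II}}
\newcommand\III{\mathrm{III}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[The countable Friedman-Stanley jumps]{The countable Friedman-Stanley jumps:\\ dichotomies for Borel homomorphisms and a canonical Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a countable ordinal $\alpha\geq1$ and an analytic equivalence relation $E$. We prove that either the Friedman-Stanley jump $=^{+\alpha}$ is Borel reducible to $E$, or every Borel homomorphism from a suitable presentation of $=^{+\alpha}$ to $E$ factors through a lower jump on a large set. Here ``large'' may mean either comeager or conull. Shani proved the category statement for $\alpha\leq\omega$ and $E$ classifiable by countable structures.

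The dichotomy comes from a canonization theorem for \emph{arbitrary} invariant analytic binary relations: on a Borel copy of $=^{+\alpha}$, each of them is a union of types from an explicit list. For $n<\omega$ the list is optimal, and the Borel Ramsey degree of pairs for $=^{+n}$ is exactly $3n-1$. We also answer a question of Shani by showing that the decomposition lemma behind his proof fails for a Borel equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the construction of Borel reductions from the iterated Friedman-Stanley jumps. Let $E$ and $F$ be equivalence relations on Polish spaces. A \textbf{Borel homomorphism} $f\colon E\to_B F$ is a Borel map sending $E$-related points to $F$-related points. It is a \textbf{reduction} if it also sends unrelated points to unrelated points. We write $E\leq_B F$ when there is a Borel reduction, and $E\sim_B F$ when there is one in each direction.

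The \textbf{Friedman-Stanley jump} $E^+$ relates two sequences when they meet the same $E$-classes. Starting from equality on $2^\N$, denoted $=^{+0}$, one obtains the relations $=^{+\alpha}$ by applying the jump at successor stages and taking products at limit stages. They increase strictly with $\alpha$ \cite{FS}.

Shani \cite[Problem 1.1]{Sh} asked for tools which produce a reduction from $=^{+\alpha}$ to a given equivalence relation. For $\alpha=1$, Kanovei, Sabok, and Zapletal \cite[Theorem 6.24]{KSZ} proved that if $E$ is analytic and ${=^+}\not\leq_B E$, then every Borel homomorphism from $=^+$ to $E$ sends a comeager set into one class. For $n\leq\omega$, Shani introduced relations $\FS_n\sim_B{=^{+n}}$ on spaces $X_n\subseteq((2^\N)^\N)^n$, with projections $u^n_k\colon X_n\to X_k$, where $X_0$ is a point. He proved the following.

\begin{thm}[Shani {\cite[Theorem 1.5]{Sh}}]\label{thm:shani}
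Let $1\leq n\leq\omega$ and let $E$ be classifiable by countable structures. If ${=^{+n}}\not\leq_B E$, then every $f\colon\FS_n\to_B E$ factors through some $u^n_k$, $k<n$, on a comeager set. That is, $f(x)\mathrel{E}h(u^n_k(x))$ for comeager many $x$, where $h\colon\FS_k\to_B E$ is defined on a comeager set.
\end{thm}

He also proved a dichotomy of this form for $E_0^\N$, with arbitrary analytic targets \cite{Sh2}. We remove both restrictions in Theorem~\ref{thm:shani}, and we treat measure along with category.

Throughout, \textbf{large} and \textbf{small} mean either comeager and meager, or conull and null for the coin-tossing measure. Every statement holds in both readings. In the first reading, ``Fubini'' refers to the Kuratowski-Ulam theorem. Let $X\subseteq(2^\N)^\N$ be the space of injective sequences. Our presentations all live on $X$, so that the identity map plays the role of the projections.

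\begin{thm}\label{thm:main}
Fix $1\leq\alpha<\omega_1$. There are Borel equivalence relations $X^2=F_0\supseteq F_1\supseteq\dots\supseteq F_\alpha$ on $X$, with $F_\beta\sim_B{=^{+\beta}}$ for $1\leq\beta\leq\alpha$, with the following property. For every analytic equivalence relation $E$ and every $f\colon F_\alpha\to_B E$ there is $\beta\leq\alpha$ such that
\begin{enumerate}
\item[(a)] on a large set, $f$ is a homomorphism from $F_\beta$ to $E$;
\item[(b)] $f\circ\phi$ is a reduction of $F_\beta$ to $E$, for some Borel $\phi\colon X\to X$ which reduces every $F_\delta$ to itself.
\end{enumerate}
In particular, either ${=^{+\alpha}}\leq_B E$, or every Borel homomorphism from $F_\alpha$ to $E$ factors on a large set through some $F_\beta$ with $\beta<\alpha$.
\end{thm}

Theorem~\ref{thm:main} is derived from a result in which $E$ need not be an equivalence relation. The $F_\alpha$-class of a point is described by a sequence of countable sets: a set of reals at level $0$, a set of sets of reals at level $1$, and so on. The \textbf{type} of a pair of points records three things (Definition~\ref{def:types}): the first level at which the points differ; whether one set includes the other at that level; and if so, whether the next level of the smaller point consists of traces of members of the larger one.

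Call a relation on $X$ \textbf{invariant} if it depends only on the $F_\alpha$-classes of its arguments. Call a set \textbf{tame} if its preimages under Borel maps from $2^\N$ have the Baire property, or are measurable, according to the reading. Analytic and coanalytic sets are tame.

\begin{thm}\label{thm:ramsey}
Fix $1\leq\alpha<\omega_1$. Let $R_0,R_1,\ldots\subseteq X^2$ be invariant and tame, and let $C\subseteq X$ be large. Then there is a Borel type-preserving map $\phi\colon X\to C$ such that the truth value of $\phi(x)\mathrel{R_j}\phi(y)$ depends only on $j$ and the type of $(x,y)$. In the measure reading it suffices that $C$ has positive measure.
\end{thm}

For the finite jumps no type can be avoided.

\begin{thm}\label{thm:optimal}
Let $\alpha=n<\omega$. Every type occurs in the range of every Borel reduction of $F_n$ to itself.
\end{thm}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only that $E$ is tame. So the theorem also holds for coanalytic $E$, and, under projective determinacy, for projective $E$.
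\end{remark}

The definitions are given in Section~\ref{sec:def}. We then derive the following.
\begin{enumerate}
\item (Section~\ref{sec:shani}.) Theorem~\ref{thm:shani} holds, for the relations $\FS_n$ themselves, for all analytic $E$ and in both readings.
\item (Section~\ref{sec:degree}.) The Borel Ramsey degree of pairs for $=^{+n}$ is $3n-1$.
\item (Section~\ref{sec:products}.) $F_\alpha$ retains its complexity on sets of positive measure. For successor $\alpha$, the analytic equivalence relations to which $=^{+\alpha}$ does not reduce are closed under countable products.
\end{enumerate}

In Section~\ref{sec:obstacle} we show that the route to analytic targets proposed in \cite[Question 1.10]{Sh} is blocked, and we outline a different one. Sections~\ref{sec:amalgams}--\ref{sec:labels} develop it. Theorems~\ref{thm:main} and~\ref{thm:ramsey} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:optimal} in Section~\ref{sec:optimal}. The proofs do not use Theorem~\ref{thm:shani}.

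\subsection{The definition of $F_\beta$ and of the types}\label{sec:def}

Fix $1\leq\alpha<\omega_1$. For each limit ordinal $\lambda<\alpha$ fix a \textbf{ladder} $L_\lambda$, a cofinal subset of $\lambda$ of order type $\omega$ consisting of odd ordinals. Any two ladders have finite intersection, so after deleting finite sets we may assume that they are pairwise disjoint. If $\eta$ is a non-minimal member of a ladder, let $\eta^*$ be its predecessor in that ladder. For $\alpha\leq\omega$ there are no ladders, and all mentions of parents, branches and anchors below can be ignored.

\begin{defn}
\textbf{Objects} of level $\xi<\alpha$ are defined recursively.
\begin{itemize}
\item An object of level $0$ is a subset of $\N$.
\item An object of successor level $\xi$ is a nonempty countable set of objects of level $\xi-1$. If $\xi^*$ is defined it has one further member, an object of level $\xi^*$ called its \textbf{parent}.
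\item An object of limit level $\lambda$ is a set $s=\{s_\eta:\eta\in L_\lambda\}$, where $s_\eta$ has level $\eta$ and $s_{\eta^*}$ is the parent of $s_\eta$.
\end{itemize}
Objects are tagged with their levels, and are distinct from numbers and tuples. A \textbf{system} of height $\beta\leq\alpha$ is a countable set $T$ of objects of levels below $\beta$, which contains the members of its objects of positive level, and whose levels $T_\xi$, $\xi<\beta$, are nonempty. We write $T\res\delta$ for the union of the levels below $\delta$. Unless specified, the height is $\alpha$.
\end{defn}

A system is coded by enumerating it and recording the levels, the membership relation, and the reals at level $0$. Equality of coded objects is Borel, by induction on the level. A map on systems is called Borel if it is induced by a Borel map on codes.

\begin{lemma}\label{lem:systems}
For $1\leq\beta\leq\alpha$, equality of systems of height $\beta$ is Borel bireducible with $=^{+\beta}$.
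\end{lemma}
\begin{proof}
Each $=^{+\xi}$ is bireducible with its own countable power. This follows by induction, using $(E^+)^\N\leq_B(E\times{=_\N})^+$. By another induction, equality of objects of level $\xi$ is bireducible with $=^{+\xi}$. The upper bound is immediate. For the lower bound, use a fixed parent at successor levels. At a limit $\lambda$, code a sequence $(z_\eta)_{\eta\in L_\lambda}$, with $z_\eta$ of level $\eta-1$, by $s_\eta=\{z_\eta,s_{\eta^*}\}$, omitting $s_{\eta^*}$ for the least $\eta$.

So equality of systems reduces to $\prod_{\xi<\beta}{=^{+(\xi+1)}}\sim_B{=^{+\beta}}$. Conversely, for successor $\beta$, send a nonempty countable set of objects of level $\beta-1$ to the system it generates. For limit $\beta$, suppose we are given objects $z_\xi$ of level $\xi$, for $\xi<\beta$. Move the reals underlying the various $z_\xi$ into fixed disjoint copies of $2^\N$, and take the generated system.
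\end{proof}

\begin{defn}
A \textbf{tower} $M$ of height $\beta$ (by default $\alpha$) consists of:
\begin{itemize}
\item disjoint countable sets $M_\xi$, $\xi<\beta$, and a graph whose edges join consecutive levels;
\item a \textbf{parent} map $M_\eta\to M_{\eta^*}$, whenever $\eta<\beta$ and $\eta^*$ is defined;
\item for each $b$ of limit level $\lambda$, a \textbf{branch} $(b_\eta)_{\eta\in L_\lambda}$, where $b_\eta\in M_\eta$ has parent $b_{\eta^*}$. Distinct elements have distinct branches.
\end{itemize}
A \textbf{request} at level $\xi$ is a finite partial function $\sigma\colon M_{\xi-1}\cup M_{\xi+1}\to2$, where nonexistent levels are taken to be empty. If $\xi^*$ is defined, the request also specifies an \textbf{anchor} in $M_{\xi^*}$. If $\xi$ is a limit, it specifies an anchor in $\bigcup_{\eta\in L_\xi}M_\eta$.

An element $a\in M_\xi$ \textbf{meets} the request if $a$ is adjacent to $c\in\dom\sigma$ exactly when $\sigma(c)=1$, and the anchor, if any, is the parent of $a$ or lies on the branch of $a$. The tower is \textbf{rich} if every request is met infinitely often.
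\end{defn}

We will see that rich towers exist (Lemma~\ref{lem:witness}) and are unique up to isomorphism (Lemma~\ref{lem:bf}). Given a tower $M$ and a \textbf{labeling} $r\colon M_0\to2^\N$, let $a^r=r(a)$ for $a\in M_0$. At successor levels let $a^r$ consist of the $c^r$ for $c$ a lower neighbor or the parent of $a$. At limit levels let $a^r=\{(a_\eta)^r\}_\eta$. If $M$ is rich and $r$ is injective, then
\[T(M,r)=\{a^r:a\in M\}\]
is a system. Moreover $a\mapsto a^r$ is injective, because distinct members of $M_{\xi+1}$ have distinct sets of lower neighbors. Hence $T(M,r)$ is a complete isomorphism invariant for $(M,r)$.

\begin{defn}[Main definition]
Fix a rich tower $U$ with $U_0=\N$. For $x\in X$ let $T^x=T(U,x)$. For $\beta\leq\alpha$ define
\[x\mathrel{F_\beta}y\iff T^x\res\beta=T^y\res\beta.\]
\end{defn}

For $\beta\geq1$, $F_\beta$ is thus induced by the Bernoulli shift of $\mathrm{Aut}(U\res\beta)$ acting on $U_0$. See \cite{PS} for other uses of such shifts.

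\begin{defn}\label{def:types}
Let $T^0\neq T^1$ be systems, and let $\gamma$ be least with $T^0_\gamma\neq T^1_\gamma$. The pair $(T^0,T^1)$ has type
\begin{itemize}
\item $\I_\gamma$, if neither of $T^0_\gamma,T^1_\gamma$ includes the other;
\item $\II_\gamma$, if $T^0_\gamma\subsetneq T^1_\gamma$ and every member of $T^0_{\gamma+1}$ equals $s\cap T^0$ for some $s\in T^1_{\gamma+1}$;
\item $\III_\gamma$, if $T^0_\gamma\subsetneq T^1_\gamma$ and the type is not $\II_\gamma$. This requires $\gamma+1<\alpha$.
\end{itemize}
The remaining types are the mirror images of $\II_\gamma$ and $\III_\gamma$, and equality. The type of $(x,y)\in X^2$ is that of $(T^x,T^y)$.
\end{defn}

Every type occurs in $X^2$; see Section~\ref{sec:proof}.

\subsection{Shani's presentation}\label{sec:shani}

A point of $((2^\N)^\N)^n$ can be read as a pair $(r,z)$. Here $r$ is the first coordinate, and $z$ is the tower with levels copies of $\N$ whose adjacency matrices are the other coordinates. The points with $r$ injective and $z$ rich form a large subset $Y$ of $X_n$. Two of them have $\FS_k$-equivalent projections exactly when their systems $T(z,r)$ agree below $k$.

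\begin{cor}
Theorem~\ref{thm:shani} holds for all analytic $E$. It also holds, for all analytic $E$, with ``conull'' in place of ``comeager''.
\end{cor}
\begin{proof}
Take $\alpha=n$, and let $U$ be one of the rich towers $z$. Apply Theorem~\ref{thm:main} to $r\mapsto f(r,U)$. As ${=^{+n}}\not\leq_B E$, we get $k=\beta<n$ and a large Borel set $C$ as in (a). Back-and-forth gives isomorphisms $j_z\colon U\to z$, Borel in rich $z$. By Fubini, $C'=\{(r,z)\in Y:r\circ j_z\in C\}$ is large. Since $(r,z)$ is equivalent to $(r\circ j_z,U)$, points of $C'$ with $\FS_k$-equivalent projections have $E$-equivalent images. Fix a value $w$ of the coordinates from $k$ on such that $(v,w)\in C'$ for a large set of $v$, and put $h(v)=f(v,w)$.
\end{proof}

\subsection{Ramsey degrees}\label{sec:degree}

Define the \textbf{Borel Ramsey degree of pairs} for $F$ as the least $d$ with the following property. For every symmetric $F$-invariant Borel coloring of the inequivalent pairs with finitely many colors, there is a Borel reduction of $F$ to itself on whose range at most $d$ colors occur. The degree depends only on the $\sim_B$-class of $F$.

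Partition properties of this kind were studied by Clemens. He analyzed those of $=^+$, showing in particular that its degree is not $1$ \cite[Section 6]{Cl}. For Baire category we make no claim of novelty when $\alpha=1$.

\begin{cor}
For $1\leq n<\omega$, the Borel Ramsey degree of pairs for $=^{+n}$ is $3n-1$.
\end{cor}
\begin{proof}
Up to mirror images there are $n+n+(n-1)$ types other than equality. Theorem~\ref{thm:ramsey} gives the upper bound. Theorem~\ref{thm:optimal}, applied to the coloring by types, gives the lower bound.
\end{proof}

Our results concern pairs only.

\begin{question}
Does $=^{+2}$ have a finite Borel Ramsey degree for triples?
\end{question}

\subsection{Positive measure, and products}\label{sec:products}

Theorem~\ref{thm:ramsey} immediately gives the following. In the language of \cite{KSZ}, it places $=^{+\alpha}$ in the spectrum of the null ideal.

\begin{cor}
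$F_\alpha\leq_B F_\alpha\res C$ for every Borel $C\subseteq X$ of positive measure.
\end{cor}

The next statement is \cite[Proposition 1.32]{Sh} when $\alpha$ is finite and the $E_k$ are classifiable by countable structures. It fails at every limit ordinal, by the definition of the jumps.

\begin{cor}
Let $\alpha=\delta+1$, and let $E_k$, $k\in\N$, be analytic equivalence relations with ${=^{+\alpha}}\not\leq_B E_k$. Then ${=^{+\alpha}}\not\leq_B\prod_kE_k$.
\end{cor}
\begin{proof}
Let $f\colon F_\alpha\to_B\prod_kE_k$. By Theorem~\ref{thm:main} applied to each coordinate, $f$ is a homomorphism from $F_\delta$ on a comeager set. By Theorem~\ref{thm:ramsey} this set contains a pair of type $\I_\delta$. So $f$ is not a reduction.
\end{proof}

\section{An obstacle, and some ideas}\label{sec:obstacle}

\subsection{The decomposition lemma fails}

Classifiability by countable structures enters the proof of Theorem~\ref{thm:shani} through \cite[Lemma 1.8]{Sh}. For $n=2$, that lemma concerns a homomorphism $f\colon\FS_2\to_B E$ which does not factor through $u^2_1$ on a comeager set. It provides an equivalence relation $E_1$ and homomorphisms $\pi\colon E\to E_1$ and $f_1\colon\FS_1\to E_1$ such that
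\begin{equation}\label{eq:decomp}
\pi(f(y))\mathrel{E_1}f_1(u^2_1(y))\quad\text{for comeager many }y,
\end{equation}
and $f_1$ sends no comeager set into one class. Question 1.10 of \cite{Sh} asks whether the lemma holds for all analytic $E$.

\begin{thm}
The lemma fails for $n=2$ and a Borel equivalence relation $E$, even if $E_1$ is arbitrary and $\pi,f_1$ are only defined on comeager sets.
\end{thm}
\begin{proof}
A point of $X_2$ codes a set of reals $A$ and a family $\mathcal A$ of subsets of $A$. Call the point rich if membership makes $(A,\mathcal A)$ a rich tower. The rich points form an invariant comeager Borel set. For finite $G\subseteq\mathcal A$, the \textbf{localization} of $(A,\mathcal A)$ at $G$ is
\[(A_G,\ \{s\cap A_G:s\in\mathcal A\setminus G\}),\qquad\text{where }A_G=A\cap\textstyle\bigcap G.\]
Localizations of rich pairs are rich. A localization of a localization is a localization, and the localizations at $G$ and $G'$ have the localization at $G\cup G'$ in common. So having a common localization is a Borel equivalence relation on the rich points. Let $E$ be its union with $\FS_2$, and let $f$ be the identity.

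Write points of $X_2$ as $(r,z)$, with $z=(z_0,z_1,\dots)$ a sequence of subsets of $\N$. For comeager many $(r,z,z')$, the sequence $r$ is injective and the sets $z_k,z'_k$ together form an independent family. Localizations of $(r,z)$ and $(r,z')$ then have the same underlying set only if both are taken at $\emptyset$. So these two points are not $E$-related. Hence $f$ does not factor through $u^2_1$, or through $u^2_0$, on a comeager set.

Suppose that \eqref{eq:decomp} holds on a comeager set $C$ of rich points. Fix an infinite, coinfinite $Z\subseteq\N$ such that $(r,(Z,z_1,z_2,\dots))\in C$ for comeager many $(r,z_1,z_2,\dots)$. Identify both $Z$ and its complement with $\N$, and write $r=r_0\oplus r_1$ accordingly. The localization of this point at the set coded by $Z$ is coded by $(r_0,(z_k\cap Z)_{k\geq1})$, which also lies in $C$ for comeager many choices. Therefore
\[f_1(r_0)\mathrel{E_1}f_1(r_0\oplus r_1)\mathrel{E_1}f_1(r_1\oplus r_0)\mathrel{E_1}f_1(r_1)\]
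for comeager many $(r_0,r_1)$. So $f_1$ sends a comeager set into one class.
\end{proof}

\subsection{The plan}

As in \cite{KSZ} and \cite{Sh}, we expand a system $T$ to a generic structure $M(T)$. Shani explains in \cite[Section 6.3]{Sh} why comparing two such structures directly is difficult. Once they differ at one level, sets at the next level may have equal traces on the common part, and these coincidences spread to all higher levels.

We stop the spreading by making the coincidences abundant. Each element of $M(T)$ gets many companions which have the same trace on the common part and are arbitrary in every other respect. As a result, the isomorphism class of the unlabeled pair $(M(T^0),M(T^1))$ depends only on the type of $(T^0,T^1)$, provided the two systems share an object at each level. A zero-one law and Mycielski's theorem then take care of the labels.

\section{Amalgams}\label{sec:amalgams}

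Let $M$ be a tower and $K\subseteq M_\delta$. For $b,b'\in M_{\delta+1}$, write $b\approx_Kb'$ if they have the same neighbors in $K$. A request at level $\delta$ \textbf{respects} $K$ if it gives equal values to $\approx_K$-equivalent elements.

\begin{defn}
$K\subseteq M_\delta$ is a \textbf{generic cut} of $M$ if:
\begin{enumerate}
\item[(C1)] every request at level $\delta$ is met infinitely often outside $K$;
\item[(C2)] every request at level $\delta$ which respects $K$ is met infinitely often in $K$;
\item[(C3)] for $b\in M_{\delta+1}$, every request at level $\delta+1$ which agrees with the edges of $b$ on $K$ is met infinitely often in the $\approx_K$-class of $b$.
\end{enumerate}
\end{defn}

An \textbf{amalgam at} $\gamma<\alpha$ is a tower $N$ which is the union of two rich induced subtowers $M^0,M^1$, its \textbf{sides}. Each edge must lie within a side. The sides must coincide below level $\gamma$, differ at level $\gamma$, and be disjoint above it. A single rich tower $N=M^0=M^1$ is regarded as an amalgam at $\gamma=\alpha$, whose type is equality.

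Let $\gamma<\alpha$ and $K=M^0_\gamma\cap M^1_\gamma$. If $K=\emptyset$, the type of $N$ is \textbf{free at} $\gamma$. Suppose that $K\neq\emptyset$. Side $i$ is \textbf{narrow} if $M^i_\gamma=K$, and \textbf{wide} otherwise. An element of $N_{\gamma+1}$ is \textbf{matched} if it is $\approx_K$-equivalent to an element of the other side. If that other side is narrow, the element there is unique, and is called the \textbf{partner}. The type of $N$ is:
\begin{itemize}
\item $\I_\gamma$, if both sides are wide;
\item $\II_\gamma$, if side $0$ is narrow and all of $M^0_{\gamma+1}$ is matched;
\item $\III_\gamma$, if side $0$ is narrow and not all of $M^0_{\gamma+1}$ is matched;
\item the corresponding mirror image, if side $1$ is narrow.
\end{itemize}

\begin{defn}
An amalgam at $\gamma$ is \textbf{good} if
\begin{enumerate}
\item[(G1)] every request of $N$ at a level below $\gamma$ is met infinitely often,
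\end{enumerate}
and, when $\gamma<\alpha$ and $K\neq\emptyset$:
\begin{enumerate}
\item[(G2)] every request of $N$ at level $\gamma$ which respects $K$ is met infinitely often in $K$;
\item[(G3)] if side $i$ is wide, then $K$ is a generic cut of $M^i$; if moreover $\gamma+1<\alpha$, every finite pattern of edges to $K$ is realized in $M^i_{\gamma+1}$ by a matched element and by an unmatched element;
\item[(G4)] if side $i$ is narrow, then the set $J$ of matched members of $M^i_{\gamma+1}$ is either all of $M^i_{\gamma+1}$ or a generic cut of $M^i$.
\end{enumerate}
\end{defn}

A subset of $N$ is \textbf{closed} if it is the closure of a finite set under taking parents, members of branches, and partners. It is then the union of a finite set and the branches of finitely many of its elements. In particular its levels are finite, and it has finitely many elements of even level.

A \textbf{partial isomorphism} between amalgams of the same type is a bijection of closed sets which preserves, in both directions, the tower structure and the sides. When $K\neq\emptyset$ it must also preserve $\approx_K$ and being matched. In type $\III_\gamma$ and its mirror image it must also preserve $\approx_J$ on the narrow side.

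A \textbf{cell} is an infinite set of the form $\{a\in Z:a\text{ meets }\rho\}$, where $\rho$ is a request at level $0$ and $Z$ is one of $M^0_0\cap M^1_0$, $M^0_0\setminus M^1_0$, $M^1_0\setminus M^0_0$.

\begin{lemma}\label{lem:bf}
Let $p$ be a partial isomorphism between good amalgams $N,\tilde N$ of the same type, and let $a\in N\setminus\dom p$.
\begin{enumerate}
\item If $a$ has positive level, then $p$ extends to a partial isomorphism which is defined at $a$ and has no new points of level $0$.
\item If $a$ has level $0$, there is a cell $D$ of $\tilde N$ such that $p\cup\{(a,\tilde a)\}$ is a partial isomorphism for all $\tilde a\in D\setminus\ran p$.
\end{enumerate}
Hence $p$ extends to an isomorphism. In particular $N\cong\tilde N$, and rich towers of the same height are isomorphic.
\end{lemma}
\begin{proof}
We may assume that the parent and the partner of $a$, if any, are in $\dom p$. Indeed, we can first add finitely many elements of successor level, each after its own parent and partner.

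If $a$ has limit level $\lambda$ we prepare as follows. Choose $\eta\in L_\lambda$ with $a_\eta\notin\dom p$, above all even levels below $\lambda$ which meet $\dom p$, and above $\gamma+2$ if $\lambda>\gamma$. Add $a_\eta$ to the domain by the successor case. This adds only elements of odd levels at most $\eta$. So no proper descendant of $a_\eta$ is in the domain.

Let $\rho$ be the request of $\tilde N$ which copies, through $p$, the edges and non-edges between $a$ and the members of $\dom p$ at adjacent levels that share a side with $a$. Its anchor, if any, is the image of the parent of $a$, or of $a_\eta$. We look for $\tilde a\notin\ran p$ which meets $\rho$ and lies on the same sides as $a$.

In the limit case we also send $a_{\eta'}$ to $\tilde a_{\eta'}$ for $\eta'>\eta$. These elements are new, and have no neighbors in the domain or range. They lie on corresponding sides and avoid the levels $\gamma,\gamma+1,\gamma+2$. So they impose no further condition. It remains to find $\tilde a$. Cases (ii)--(v) below concern $K\neq\emptyset$.

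(i) \emph{Level below $\gamma$.} Use (G1).

(ii) \emph{Level $\gamma$.} If $a\in K$, then $\rho$ respects $\tilde K$, because $p$ preserves $\approx_K$. Use (G2). If $a\notin K$, use (G3) and (C1).

(iii) \emph{Level $\gamma+1$, narrow side.} Choose $\tilde a$ to be matched exactly when $a$ is. If $J$ is the whole level, this only needs richness. Otherwise use (C1) or (C2) for $\tilde J$, noting that $\rho$ respects $\tilde J$ when $a\in J$. The domain and range are closed under partners, and $\approx_K$ is equality on the narrow side. So neither $a$ nor $\tilde a$ is equivalent to a point already present.

(iv) \emph{Level $\gamma+1$, wide side.} We first pick $b$ on the corresponding side of $\tilde N_{\gamma+1}$. If $a\approx_Kc$ for some $c\in\dom p$, take $b\approx_{\tilde K}p(c)$. This is possible because either $c$ is on the side of $a$, or $c$ and $p(c)$ are matched. Otherwise, use (G3) to take $b$ which is matched exactly when $a$ is, agrees with $\rho$ on $\tilde K$, and is equivalent to no member of $\ran p$. The last condition can be ensured by a finite pattern, since $\tilde K$ is infinite.

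In both cases $b$ agrees with $\rho$ on $\tilde K$, so (C3) gives $\tilde a\approx_{\tilde K}b$ meeting $\rho$. If $\tilde a$ has a partner, it is the image of the partner of $a$.

(v) \emph{Level $\gamma+2$, narrow side, with $J$ a generic cut.} If $a\approx_Jc$ for some $c\in\dom p$ on this side, let $b=p(c)$. Otherwise, by richness, take $b$ which agrees with $\rho$ on the infinite set $\tilde J$ and is $\approx_{\tilde J}$-equivalent to no member of $\ran p$. Apply (C3) for $\tilde J$.

(vi) \emph{All other cases.} There is no additional structure to preserve, and richness of the side of $a$ suffices.

At level $0$, every new element which meets $\rho$ and lies on the correct sides will do. This gives (2). The last assertions follow by back-and-forth. For single towers only case (i) is used, and it works at any height.
\end{proof}

\section{The main construction}\label{sec:construction}

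The elements of $M(T)$ are built from finite tuples of members of $T$, following an idea of \cite[Definition 4.1]{Sh}. Rule (E3) below is a version of Hausdorff's construction of an independent family \cite{Ha}. Rule (E1) supplies the companions mentioned in Section~\ref{sec:obstacle}.

An \textbf{expression} is a nested finite tuple of natural numbers and objects. The objects occurring as entries are its \textbf{letters}; members of these objects do not count as letters. An expression is \textbf{over} $T$ if its letters are in $T$.

Let $q=(q_1,\dots,q_k)$ be a tuple of numbers and objects. The \textbf{view} $e[q]$ of an expression $e$ is obtained by replacing each letter $s$ with a symbol recording the level of $s$ and the set $\{j:q_j\in s\}$. There are only countably many views. We code views, and finite sets of views, by natural numbers.

\begin{defn}
A \textbf{term} of level $\xi<\alpha$ is an expression with the following fields:
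\begin{itemize}
\item a \textbf{serial number} in $\N$;
\item a \textbf{probe}: a tuple of numbers and objects of level at most $\xi$, including at least one object of level $\xi$;
\item a finite set of views;
\item if $\xi^*$ is defined, or $\xi$ is a limit, an \textbf{anchor}: a term of level $\xi^*$, or of a level in $L_\xi$, respectively;
\item if $\xi$ is a successor, a \textbf{table}: a list describing a finite partial function from terms of level $\xi-1$ to $2$;
\item if $\xi$ is a successor, optionally, a \textbf{mask} together with an \textbf{original}. The mask is a nonempty tuple of objects of level $\xi-1$, and the original is a shorter term of level $\xi$.
\end{itemize}
Let $a$ be a term of level $\xi$, with probe $q$ and set of views $V$, and let $b$ be a term of level $\xi+1$. Whether they are adjacent is decided by the first rule that applies.
\begin{enumerate}
\item[(E1)] If $b$ has a mask, and no entry of the mask is a letter of $a$, then $a$ is adjacent to $b$ exactly when it is adjacent to the original of $b$.
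\item[(E2)] If the table of $b$ is defined at $a$, they are adjacent exactly when its value is $1$.
\item[(E3)] They are adjacent exactly when $b[q]\in V$.
\end{enumerate}
\end{defn}

The parent of a term is its anchor. The branch of a term $b$ of limit level $\lambda$ begins with the anchor of $b$ and the ancestors of the anchor. For each higher $\eta\in L_\lambda$, let $b_\eta$ be the following term. Its anchor is $b_{\eta^*}$, and its serial number is the code of the view of $b$ from the empty tuple. It has no mask, and its table and set of views are empty. Its probe lists the letters of $b$ in order, with each letter $s$ of level $\lambda$ replaced by $s_\eta$, and each other letter of level above $\eta$ replaced by $0$.

The terms $b_\eta$ for large $\eta$ together determine $b$, so distinct terms have distinct branches. Thus the terms over a system $T$ form a tower $M(T)$.

A \textbf{tail} is a set obtained from one term by letting its serial number range over all sufficiently large values. Let $\rho$ be a request at level $\xi$, with function $\sigma$. A probe $q$ of level $\xi$ is \textbf{adequate} for $\rho$ if, for all $b,b'\in\dom\sigma$ of level $\xi+1$,
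\begin{itemize}
\item $\sigma(b)\neq\sigma(b')$ implies $b[q]\neq b'[q]$, and
\item if $b$ has a mask, then some entry of the mask occurs in $q$.
\end{itemize}

For a set of objects $P$, the \textbf{$P$-profile} of an expression is obtained by replacing each letter $s$ with its level and the set $s\cap(P\cup\N)$. Expressions with the same $P$-profile have the same view from every probe over $P$. Finitely many expressions with distinct $P$-profiles have distinct views from every probe containing a suitable finite subset of $P\cup\N$.

\begin{lemma}\label{lem:witness}
Let $\rho$ be a request of $M(T)$ at level $\xi$.
\begin{enumerate}
\item If $q$ is adequate for $\rho$, there is $V$ such that every term with probe $q$, set of views $V$, and large enough serial number has the edges to level $\xi+1$ required by $\rho$.
\item If $q$ is adequate and over $T$, then $\rho$ is met by a tail in $M(T)$ with probe $q$, all of whose other letters have level below $\xi$.
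\item There are adequate probes over $T$ containing any given member of $T_\xi$.
\end{enumerate}
In particular, $M(T)$ is rich.
\end{lemma}
\begin{proof}
For (1), let $V$ consist of the views $b[q]$ for $b$ of level $\xi+1$ with $\sigma(b)=1$. Rule (E1) does not apply, by adequacy. Rule (E2) does not apply for large serial numbers. Rule (E3) gives the required answer. For (2), use no mask, and take the anchor and the table from $\rho$. For (3), note that a term of level $\xi+1$ over $T$ is determined by its $T\res(\xi+1)$-profile.
\end{proof}

Now let $P\subseteq T$ be a system of height $\delta+1$ with $P\res\delta=T\res\delta$, and let $K=M(P)_\delta$. Define the \textbf{core} of $b\in M(T)_{\delta+1}$ recursively. If $b$ has a mask with no entry in $P$, its core is the core of its original. Otherwise its core is $b$.

\begin{lemma}\label{lem:cut}
In this situation the following hold.
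\begin{enumerate}
\item Members of $M(T)_{\delta+1}$ with the same $P$-profile are $\approx_K$-equivalent.
\item $b\approx_Kb'$ if and only if the cores of $b$ and $b'$ have the same $P$-profile.
\item Every request of $M(T)$ at level $\delta$ which respects $K$ is met by a tail in $K$.
\item If $P_\delta\neq T_\delta$, then $K$ is a generic cut of $M(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Objects of $T$ of level at most $\delta$ are subsets of $P\cup\N$. So two terms with the same profile differ only in letters of level $\delta+1$. They therefore have the same table and mask, originals with the same profile, and the same view from every probe over $P$. By induction on length, the three rules give the same answers for every $a\in K$.

(2) and (3). By (E1), every term is $\approx_K$-equivalent to its core. Together with (1), this gives the ``if'' direction of (2).

Consider a request at level $\delta$ which gives equal values to terms whose cores have the same profile. Replacing its terms of level $\delta+1$ by their cores does not change which members of $K$ meet it. Masks of cores have entries in $P$, so the new request has an adequate probe over $P$. By Lemma~\ref{lem:witness} it is met by a tail in $K$. This proves (3). It also shows that terms whose cores have different profiles are separated by a member of $K$, completing (2).

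(4) For (C1), use Lemma~\ref{lem:witness} with a probe containing a member of $T_\delta\setminus P_\delta$. Part (3) gives (C2).

For (C3), let $b$ and a request $\rho$ be given. Each term of level $\delta$ which is mentioned in $\rho$ and is not in $K$ has a letter in $T_\delta\setminus P_\delta$. Let $m$ be a nonempty tuple from $T_\delta\setminus P_\delta$ containing such a letter for each of these terms. Form a term with mask $m$ and original $b$. Take its anchor and table from $\rho$, and its other fields from Lemma~\ref{lem:witness}(1). By (E1) it is $\approx_K$-equivalent to $b$, so it has the required edges to $K$. By (E2) it has the required edges to the rest of level $\delta$.
\end{proof}

Call two systems \textbf{linked} if they have a common object at every level. Call them \textbf{free at} $\gamma$ if they agree below $\gamma$ and are disjoint at level $\gamma$. Suppose that $T^0,T^1$ first differ at $\gamma$. Let $N(T^0,T^1)$ be the union of $M^0=M(T^0)$ and $M^1=M(T^1)$, with their levels above $\gamma$ replaced by disjoint copies. This is an amalgam at $\gamma$. Put $N(T,T)=M(T)$.

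\begin{prop}\label{prop:good}
If $T^0,T^1$ are linked, then $N(T^0,T^1)$ is good and has the same type as $(T^0,T^1)$. If they are free at $\gamma$, then it is good and free at $\gamma$. In both cases every cell contains a tail.
\end{prop}
\begin{proof}
Condition (G1) follows from the richness of $M(T^0\cup T^1)$, which has the same levels below $\gamma$. This settles the case $T^0=T^1$. It also settles the free case, where $K=\emptyset$ because every term of level $\gamma$ has a letter of level $\gamma$.

Suppose that the systems are distinct and linked. Let $P=(T^0\cap T^1)\res(\gamma+1)$. Then $K=M(P)_\gamma$, and side $i$ is narrow exactly when $T^i_\gamma=P_\gamma$. Lemma~\ref{lem:cut}(3), applied to $T^0\cup T^1$, gives (G2).

Let side $i$ be wide. By Lemma~\ref{lem:cut}(4), $K$ is a generic cut of $M^i$. If $\gamma+1<\alpha$, a finite pattern on $K$ is realized by an unmasked term over $T^0\cap T^1$ having that pattern as its table. This term appears on both sides, so it is matched. Now add a member of $T^i_\gamma\setminus P_\gamma$ to its probe. The new term realizes the same pattern and is its own core. Its $P$-profile is not that of any term over $T^{1-i}$, so by Lemma~\ref{lem:cut}(2) it is unmatched. This proves (G3).

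Finally, suppose that side $0$, say, is narrow, and that $\gamma+1<\alpha$. Let $Q$ consist of $P$ and those members of $T^0_{\gamma+1}$ of the form $s\cap T^0$ with $s\in T^1_{\gamma+1}$. Since the systems are linked, $Q$ is a system of height $\gamma+2$. We claim that
\[J=M(Q)_{\gamma+1}.\]
Every $b\in M^0_{\gamma+1}$ is its own core. If $b$ is matched, it has the $P$-profile of a term over $T^1$, so its letters lie in $Q$. Conversely, suppose that its letters lie in $Q$. Replace each letter $s\cap T^0$ of level $\gamma+1$ by $s$. This gives a term over $T^1$ with the same $P$-profile, so $b$ is matched.

The claim shows that the types agree. By Lemma~\ref{lem:cut}(4), applied to $Q\subseteq T^0$, it also gives (G4).

The members of each cell are supplied by Lemma~\ref{lem:witness} or Lemma~\ref{lem:cut}(3), and both produce tails.
\end{proof}

\section{Labelings and permutations}\label{sec:labels}

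We now move a labeled amalgam into a prescribed large set. For category, the same role is played by the Vaught transform arguments of \cite{KSZ} and \cite[Section 3]{Sh}. We use a back-and-forth argument, which also works for measure. Recall that the set of points at which a Borel set has a small section is Borel \cite[16.1, 17.25]{Ke}.

\begin{defn}\label{def:generic}
Let $\B$ be a countable family of Borel subsets of finite powers of $2^\N$, always assumed to contain the diagonal of $(2^\N)^2$. Let $A$ be a countable set with countably many distinguished infinite subsets, called cells. A map $r\colon A\to2^\N$ is \textbf{$\B$-generic} if the following holds for all $k\geq0$, all $B\subseteq(2^\N)^{k+1}$ in $\B$, and all injective $\bar a\in A^k$.
\begin{itemize}
\item If the section $B_{r(\bar a)}$ is small, it contains $r(a)$ for no $a$ outside $\bar a$.
\item Otherwise, it contains $r(a)$ for infinitely many $a$ in each cell.
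\end{itemize}
\end{defn}

Such maps are injective. By Fubini, they form a large Borel set.

\begin{lemma}\label{lem:absorb}
Let $N$ be a good amalgam. Let $C\subseteq(2^\N)^{N_0}$ be comeager, or of positive measure, according to the reading. Then there is $\B$ with the following property. For every good $\tilde N$ of the same type and every $\B$-generic labeling $r$ of $\tilde N$, there is an isomorphism $g\colon N\to\tilde N$ with $r\circ g\in C$. Moreover, $g$ can be chosen as a Borel function of an enumerated $(\tilde N,r)$.
\end{lemma}
\begin{proof}
Choose $Q\subseteq C$ which is an intersection of dense open sets $Q_j$, or is compact of positive measure, respectively. For an injective tuple $\bar a$ from $N_0$, let $B^{\bar a}$ be the Borel set of $\bar v$ such that the section of $Q$ given by $\bar a\mapsto\bar v$ is comeager, or non-null, respectively. We claim that for $\bar v\in B^{\bar a}$:
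\begin{enumerate}
\item for each $a$ outside $\bar a$, the set of $v$ with $\bar vv\in B^{\bar aa}$ is comeager, or non-null, respectively;
\item for each cell $D$, the set $Z$ of those $v$ with $\bar vv\notin\bigcup_{a\in D\setminus\bar a}B^{\bar aa}$ is small.
\end{enumerate}
Fubini gives (1), and for category (2) follows from it. For measure, Fubini shows that almost no point of the section of $Q$ gives a label in $Z$ to a member of $D\setminus\bar a$. If $Z$ were non-null, almost every labeling would do so, since $D$ is infinite. The section would then be null. This proves (2).

Let $\B$ contain the sets $B^{\bar aa}\cap((2^\N)^{|\bar a|}\times O)$ for $O$ basic open, and the complements of the unions in (2). We build $g$ as a union of partial isomorphisms $p$, maintaining that
\[r(p(\bar a))\in B^{\bar a},\quad\text{where $\bar a$ enumerates }N_0\cap\dom p.\]
Elements of positive level are added to the domain or range by Lemma~\ref{lem:bf}(1). To add $a\in N_0$ to the domain, use (1) and genericity to find a suitable image in the cell given by Lemma~\ref{lem:bf}(2). To add $\tilde a\in\tilde N_0$ to the range, let $D$ be the cell of possible preimages. By (2) and genericity, $r(\tilde a)\notin Z$, so some member of $D\setminus\bar a$ is suitable.

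For measure, every finite restriction of $r\circ g$ extends to a point of the closed set $Q$, so $r\circ g\in Q$. For category, we insert one more step for each $j$. The current finite labeling extends to a point of $Q$, so it is compatible with a basic open subset of $Q_j$. Add the finitely many new coordinates of that basic set to the domain, with labels in the prescribed open sets. This is possible by (1), and ensures that $r\circ g\in Q_j$.

Each partial isomorphism is determined by finitely many of its values. Making the first available choice at each step therefore gives a Borel construction.
\end{proof}

We use Mycielski's theorem in the following form (see \cite[19.1]{Ke} for category and \cite{My} for measure). If $Y=(2^\N)^\N$ and the sets $C_k\subseteq Y^k$ are large, then there is a Cantor set in $Y$ all of whose injective $k$-tuples lie in $C_k$, for every $k$.

\begin{lemma}\label{lem:myc}
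For every $\B$ there is a Borel map $\ell$ from the terms of level $0$ to $2^\N$ which is $\B$-generic on each amalgam $N(T^0,T^1)$ from Proposition~\ref{prop:good}.
\end{lemma}
\begin{proof}
Write a term of level $0$ as $(n,w)$, where $n$ is the serial number. Then $w$ ranges over a standard Borel space. Let $C_k$ be the set of $\B$-generic maps on $k\times\N$, with cells $\{j\}\times\N$. Let $\theta$ be a Borel injection from the space of all $w$ into the Cantor set given by Mycielski's theorem, and put $\ell(n,w)=\theta(w)(n)$. Since each cell contains a tail, each instance of Definition~\ref{def:generic} can be checked on finitely many values of $w$. There it holds by the choice of the sets $C_k$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:ramsey}}

Let $r$ be an injective labeling of a good amalgam $N$. For $i=0,1$, let $r^i\in X$ be the pullback of $r$ along an isomorphism $U\to M^i$. Its system is $T(M^i,r)$, so its $F_\alpha$-class does not depend on the isomorphism.

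If $N$ is not free, then $(r^0,r^1)$ has the same type as $N$. Indeed, by (G1) the map $a\mapsto a^r$ is injective on the levels of $N$ up to $\gamma$. So the two systems compare at these levels just as the sides do. Suppose that side $0$ is narrow, $b\in M^0_{\gamma+1}$, and $c\in M^1_{\gamma+1}$. Then $b^r=c^r\cap T(M^0,r)$ exactly when $b\approx_Kc$ and $b,c$ have the same parent, if any. By (C3), such a $c$ exists exactly when $b$ is matched.

Fix a good amalgam $N$ of each type, including the free types. Each set $\{r:r^0\mathrel{R_j}r^1\}$ has the Baire property, or is measurable, and it is invariant under $\mathrm{Aut}(N)$. By Lemma~\ref{lem:bf}(2), $\mathrm{Aut}(N)$ can move any finite subset of $N_0$ off itself. Its action on labelings is therefore topologically transitive, and it is ergodic by the usual approximation with cylinders. So each of these sets is large or small.

Apply Lemma~\ref{lem:absorb} to whichever of the set and its complement is large, for each $j$ and each type. Apply it also to $U$ and $C$. Let $\B$ be the union of the resulting families. Then:
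\begin{quote}
$(\star)$ For a $\B$-generic labeling $r$ of any good amalgam, the truth value of $r^0\mathrel{R_j}r^1$ depends only on $j$ and the type of the amalgam.
\end{quote}
Take $\ell$ from Lemma~\ref{lem:myc}. Lemma~\ref{lem:absorb} gives a Borel map $\Phi$ from codes of systems into $C$ such that
\[T^{\Phi(T)}=T(M(T),\ell).\]
In particular, the $F_\alpha$-class of $\Phi(T)$ does not depend on the code. By Proposition~\ref{prop:good}, $\Phi$ preserves the types of linked pairs. By $(\star)$, for linked pairs the truth value of $\Phi(T^0)\mathrel{R_j}\Phi(T^1)$ depends only on $j$ and the type.

It remains to make all pairs linked. Let $T^\circ$ be the system which has exactly one object at each level, with $\{0\}$ at level $0$. Given a system $T$ of any height, replace each real $s$ by $\{n+1:n\in s\}$ throughout, and let $\widehat T$ be the union of the result with $T^\circ$. The two parts are disjoint. So $T\mapsto\widehat T$ preserves types, and any two of its values are linked. The map $\phi(x)=\Phi(\widehat{T^x})$ is as required. \qed

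\subsection{Equivalence relations}

Fix a system $S$ of the form $T^x$. Call an object \textbf{new} if it is not in $S$ but its members are in $S\cup\N$. By richness there are uncountably many new objects at each level. Write $S+t$ for $S\cup\{t\}$. The following proof exhibits pairs of systems of every type. Applying $\Phi$ shows that every type occurs in $X^2$.

\begin{lemma}\label{lem:equiv}
Let $\sim$ be an equivalence relation on systems which, on linked pairs, depends only on the type. Then there is $\beta\leq\alpha$ such that $T^0\res\beta=T^1\res\beta$ implies $T^0\sim T^1$, and such that the converse holds for linked pairs.
\end{lemma}
\begin{proof}
Let $\beta$ be the least level at which two linked, related systems differ. If there is no such level, $\beta=\alpha$ works. Otherwise, by symmetry, $\sim$ holds for the linked pairs of one of the types $\I_\beta$, $\II_\beta$, $\III_\beta$.

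Let $\beta\leq\gamma<\alpha$. Take distinct new objects: $t$ of level $\gamma$, $t_1$ and $t_2$ of level $\beta$, and in the third case $s$ of level $\beta+1$. In each row below, both $(T,T'')$ and $(T',T'')$ have the indicated type.
\[\begin{array}{c|ccc}
&T&T'&T''\\\hline
\I_\beta&S+t_1&S+t_1+t&S+t_2\\
\II_\beta&S&S+t&S+t+t_1\\
\III_\beta&S+s&S+s+t&S+t+t_1
\end{array}\]
So $T\sim T'$ in one of the rows. Since $(T,T')$ has type $\II_\gamma$, all linked pairs of type $\II_\gamma$ are related, for every $\gamma\geq\beta$.

Now suppose that $T^0\res\beta=T^1\res\beta$. Each pair $(T^i,T^0\cup T^1)$ is linked, and its type is equality or $\II_\gamma$ for some $\gamma\geq\beta$. Hence $T^0\sim T^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The maps $x\mapsto T^x\res\beta$ and $T\mapsto\Phi(\widehat T)$ show that $F_\beta$ is bireducible with equality of systems of height $\beta$. So $F_\beta\sim_B{=^{+\beta}}$ by Lemma~\ref{lem:systems}.

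Given $f$, let $x\mathrel{R}y$ mean that $f(x)\mathrel{E}f(y)$. This is an invariant tame equivalence relation. Take $\B,\Phi,\phi$ as above for $R$. Apply Lemma~\ref{lem:equiv} to the relation $\Phi(T^0)\mathrel{R}\Phi(T^1)$. The resulting $\beta$ satisfies (b). If $\beta=\alpha$ then (a) is trivial, so assume that $\beta<\alpha$.

Take distinct $t_0,t_1\in S_\beta$. Extend each $S\res\beta\cup\{t_i\}$ to a system by adding one object at each higher level. These two systems are free at $\beta$, and by Lemma~\ref{lem:equiv} their $\Phi$-images are $R$-related. By Proposition~\ref{prop:good} and $(\star)$:
\begin{quote}
$(\star\star)$ $r^0\mathrel{R}r^1$ for every $\B$-generic labeling $r$ of a good amalgam which is free at $\beta$.
\end{quote}
If $\beta=0$, apply this to two disjoint copies of $U$. We see that $R$ is large in $X^2$. By Fubini it has a large class, which is (a).

Let $\beta\geq1$. We prove (a) on the large set of $\B$-generic labelings of $U$. Suppose that $x,y$ lie in this set and $x\mathrel{F_\beta}y$. Choose copies $(M,r)$ and $(M',r)$ of $(U,x)$ and $(U,y)$ with $M\res\beta=M'\res\beta$. We add to $M\res\beta$ a third level $\{e_0,e_1,\dots\}$ in position $\beta$, independent of both $M_\beta$ and $M'_\beta$.

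Suppose that $\beta$ is a limit. By richness, every element whose level is in $L_\beta$ lies on uncountably many branches. Give the $e_n$ distinct branches, unused in $M$ and $M'$, with infinitely many passing through each such element.

Suppose that $\beta=\delta+1$. If parents are needed, assign them so that each possible parent is used infinitely often. Let $\mathcal D$ be the following countable family of infinite subsets of $M_\delta$. For each request of $M$ or of $M'$ at level $\delta$, it contains the set $D$ of elements meeting that request. If $\delta=0$, it also contains the sets $D\cap r^{-1}(B_{r(\bar a)})$, for the non-small sections in Definition~\ref{def:generic}. Comeager many choices of edges between $M_\delta$ and the $e_n$ have these two properties:
\begin{itemize}
\item each finite pattern of edges to the $e_n$ is realized infinitely often in each member of $\mathcal D$;
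\item each finite pattern of edges to $M_\delta$, with any prescribed parent, is realized by infinitely many $e_n$.
\end{itemize}
Fix such a choice.

In either case we obtain a rich tower of height $\beta+1$. It is isomorphic to $U\res(\beta+1)$, so it extends, using new points, to a rich tower $M''$ of height $\alpha$. Both $M\cup M''$ and $M'\cup M''$ satisfy (G1), so they are good and free at $\beta$. The labeling $r$ is $\B$-generic for both. For $\beta=1$ this follows from the choice of $\mathcal D$, and for $\beta\geq2$ the cells have not changed. Take $z\in X$ with $T^z=T(M'',r)$. By $(\star\star)$ we have $x\mathrel{R}z$ and $y\mathrel{R}z$, so $x\mathrel{R}y$. \qed

\section{Proof of Theorem~\ref{thm:optimal}}\label{sec:optimal}

Let $\alpha=n<\omega$, and let $\psi$ be a Borel reduction of $F_n$ to itself. Take $\Phi$ as in Section~\ref{sec:proof} for the Borel relations ``$(\psi(x),\psi(y))$ has type $\tau$''. Let $\Theta(T)$ be the system of $\psi(\Phi(\widehat T))$. Then $\Theta$ is a Borel injection from systems to systems. There is a function $\Psi$ on types such that $\Theta$ sends every pair of type $\tau$ to a pair of type $\Psi(\tau)$. Clearly $\Psi$ commutes with taking mirror images. We show that $\Psi$ is the identity, using the facts that ${=^{+2}}\not\leq_B{=^+}$ and ${=^+}\not\leq_B{=^{+0}}$ \cite{FS}.

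\subsection*{Levels are preserved}

Every type is realized by a linked pair. So by Lemma~\ref{lem:equiv}, for each $k\leq n$ there is $\beta_k\leq n$ such that
\[\Theta(T)\res k=\Theta(T')\res k\iff T\res\beta_k=T'\res\beta_k.\]
We have $\beta_0=0$ and $\beta_n=n$.

Suppose that $\beta_{k+1}\geq\beta_k+2$, and consider the systems $T$ extending $S\res\beta_k$. The relation $=^{+2}$ reduces to equality of their restrictions to $\beta_k+2$; the higher levels can be filled in by $T_{j+1}=\{T_j\}$. For these systems $\Theta(T)\res k$ is constant. So $\Theta(T)_k$ is a countable set of subsets of a fixed countable set, and it determines $T\res\beta_{k+1}$. This gives ${=^{+2}}\leq_B{=^+}$, a contradiction.

Thus $\beta_k=k$ for all $k$. That is, $\Theta$ preserves the level of first difference.

\subsection*{Type $\I_\gamma$}

This is the only type at level $\gamma$ which equals its mirror image. So $\Psi(\I_\gamma)=\I_\gamma$.

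\subsection*{Type $\II_\gamma$}

We use a virtual class \cite[Chapter 2]{LZ} and its countable approximations \cite{Ku}. Let $\mathbb T$ consist of $S$ and all new objects of level $\gamma$. After collapsing the continuum to be countable, $\mathbb T$ is a system. By $\mathbf\Pi^1_1$-absoluteness, the Borel code for $\Theta$ still induces a map on systems. The value $\mathbb S=\Theta(\mathbb T)$ is the same in any two mutually generic extensions. Hence it lies in the ground model and does not depend on the generic filter.

Take countable elementary submodels $H\subseteq H'$ of a sufficiently large $H_\kappa$, containing all these data, with $\mathbb T\cap H\neq\mathbb T\cap H'$. Let $\pi,\pi'$ be their transitive collapses. The members of $\mathbb T$ are hereditarily countable, so $\pi(\mathbb T)=\mathbb T\cap H$, and likewise for $H'$. Forcing over the collapsed models gives
\[\Theta(\mathbb T\cap H)=\pi(\mathbb S),\qquad\Theta(\mathbb T\cap H')=\pi'(\mathbb S).\]
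The pair $(\mathbb T\cap H,\mathbb T\cap H')$ has type $\II_\gamma$.

Since $\Theta$ is injective, there is a least $\delta$ with $\mathbb S_\delta\cap H\neq\mathbb S_\delta\cap H'$. By induction, $\pi$ and $\pi'$ agree on the members of $\mathbb S\cap H$ of level at most $\delta$. So the two images agree below $\delta$, and $\pi(\mathbb S)_\delta\subsetneq\pi'(\mathbb S)_\delta$. Also $\pi(s)=\pi'(s)\cap\pi(\mathbb S)$ for $s\in\mathbb S_{\delta+1}\cap H$. The image pair therefore has type $\II_\delta$. As levels are preserved, $\delta=\gamma$.

\subsection*{Type $\III_\gamma$}

Let $t$ be a new object of level $\gamma$, and let $Z$ range over the nonempty countable sets of new objects of level $\gamma+1$. Each pair $(S\cup Z,S+t)$ has type $\III_\gamma$. By the previous steps,
\[\Theta(S\cup Z)_\gamma=\Theta(S)_\gamma\subsetneq\Theta(S+t)_\gamma.\]
So $\Psi(\III_\gamma)$ is $\II_\gamma$ or $\III_\gamma$. In the first case, $\Theta(S\cup Z)_{\gamma+1}$ is always a subset of the fixed countable set
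\[\{s\cap\Theta(S)_\gamma:s\in\Theta(S+t)_{\gamma+1}\}.\]
Since levels are preserved, this subset determines $Z$. That gives ${=^+}\leq_B{=^{+0}}$, a contradiction. Hence $\Psi(\III_\gamma)=\III_\gamma$. \qed

\end{document}
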